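\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\TS}{\mathcal{T}(S)}
\newcommand{\That}{\widehat{\mathcal{T}}}
\newcommand{\GMT}{\partial_{\mathrm{GM}}\mathcal{T}(S)}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

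\begin{document}

\title[Optimal geodesics for arbitrary pairs]{Optimal geodesics for arbitrary pairs of points in the Gardiner--Masur boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou, Su and Tan attached a unique optimal Teichm\"uller geodesic to every pair $\xi,\eta$ of Gardiner--Masur boundary points that fills up the surface. We remove the filling hypothesis. The optimal geodesics then consist of degenerate Riemann surfaces, and they exist if and only if $i(\xi,\eta)>0$. All of them restrict to one Teichm\"uller geodesic on a canonical subsurface $\Sigma$, and uniqueness holds on no larger part of the surface. As an application, if $X_n\to\xi$ and $Y_n\to\eta$, then the Teichm\"uller geodesics through $X_n$ and $Y_n$ pinch $\partial\Sigma$ and converge on $\Sigma$ to this geodesic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
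Let $S$ be a connected oriented surface of finite type whose Teichm\"uller space $\TS$ has complex dimension at least two. We write $d$ for the Teichm\"uller metric and $\MF$ for the space of measured foliations.

In a proper geodesic Gromov hyperbolic space, two distinct ideal points are always joined by a geodesic. The Teichm\"uller metric is not Gromov hyperbolic \cite{MW}, and its geodesics are subject to a topological restriction. By a theorem of Gardiner and Masur \cite{GM}, two measured foliations are the vertical and horizontal foliations of a quadratic differential exactly when they fill up the surface. (See Sagman--\v{S}ari\'c \cite{SS} for an extension to arbitrary hyperbolic Riemann surfaces.) In this paper we determine what takes the place of the connecting geodesic when two ideal points do not fill.

\subsection{Gardiner--Masur boundary}
Fix $X_0\in\TS$. A point $\xi$ of the Gardiner--Masur boundary $\GMT$ is represented by a continuous homogeneous function $i(\xi,\cdot)$ on $\MF$ \cite{Miyachi08}. Liu and Su \cite{LS} identified $\GMT$ with the horofunction boundary of $d$, the horofunction of $\xi$ being
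\begin{equation}\label{eq:horo}
\Psi_\xi(X)=\log\sup_{\mu\in\MF}\frac{i(\xi,\mu)}{\sqrt{\Ext_X(\mu)}} .
\end{equation}
In this introduction $i(\xi,\cdot)$ is scaled so that $\Psi_\xi(X_0)=0$. Miyachi \cite{Miyachi14} extended the intersection number continuously to pairs of boundary points. The limits of geodesic rays, called \emph{Busemann points}, were computed by Walsh \cite{Walsh19}. They are not dense in the boundary \cite{Azemar}, and in fact they are nowhere dense \cite{AFB}.

Two points $\xi,\eta\in\GMT$ \emph{fill up the surface} if $i(\xi,\mu)+i(\eta,\mu)>0$ for every $\mu\ne0$. The closest earlier result is the following.

\begin{theorem}[Lou--Su--Tan \cite{LST}]\label{thm:LST}
If $\xi,\eta\in\GMT$ fill up the surface, then there is a Teichm\"uller geodesic $\G$, unique up to translation of the parameter, such that for some $s,s'\in\R$,
\begin{equation}\label{eq:optimal}
\Psi_\xi(\G(t))=s-t,\qquad \Psi_\eta(\G(t))=s'+t\qquad(t\in\R).
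\end{equation}
\end{theorem}

Inside $\TS$ the filling hypothesis is necessary, so for the remaining pairs one has to allow the surface to degenerate.

\subsection{Main results}\label{subsec:main}
We regard measured foliations as measured geodesic laminations. A \emph{degeneration locus} is the support $\sigma$ of a measured lamination (possibly empty) which contains the boundary of the subsurface filled by each of its non-closed minimal components. Removing from $S$ these subsurfaces and the closed leaves of $\sigma$ leaves a subsurface $S_\sigma$, whose components we view as punctured surfaces. Put
\[
\T_\sigma=\T(S_\sigma),\qquad \That(S)=\bigsqcup_\sigma\T_\sigma .
\]
Each stratum $\T_\sigma$ is a product of Teichm\"uller spaces. Its Teichm\"uller metric is the maximum of the metrics of the factors. The strata for which $\sigma$ is a multicurve form the augmented Teichm\"uller space. In general, a point of $\That(S)$ is the same kind of object as an end invariant of a Kleinian surface group.

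Let $Z=(Z_R)\in\T_\sigma$, where $R$ runs over the components of $S_\sigma$. If $\mu\in\MF$ crosses $\sigma$, set $\Ext_Z(\mu)=\infty$. Otherwise $\mu$ is the sum of a measure on $\sigma$ and of foliations $\mu_R\in\MF(R)$, and we set
\[
\Ext_Z(\mu)=\sum_R\Ext_{Z_R}(\mu_R).
\]
Formula \eqref{eq:horo} now defines $\Psi_\xi(Z)\in[-\infty,\infty]$, with the conventions $0/0=0$, $c/\infty=0$, and $c/0=\infty$ for $c>0$. On the augmented Teichm\"uller space this is the continuous extension of $\Psi_\xi$ (Remark \ref{rem:cont}).

\begin{definition}\label{def:optimal}
An isometric embedding $\G\colon\R\to\T_\sigma$ is an \emph{optimal geodesic} for $\xi$ and $\eta$ if \eqref{eq:optimal} holds for some $s,s'\in\R$ such that the horoballs $\{\Psi_\xi<s\}$ and $\{\Psi_\eta<s'\}$ of $\TS$ are disjoint. We always translate the parameter so that $s=s'$.
\end{definition}

Disjointness says that the two horospheres are tangent at $\G(0)$, in the sense of \cite{LST}. For geodesics in $\TS$ it follows from \eqref{eq:optimal}, so that there the definition agrees with that of \cite{LST}. See Remark \ref{rem:interior}.

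\begin{theorem}\label{thm:main}
Let $\xi$ and $\eta$ be any two points of $\GMT$. An optimal geodesic for $\xi$ and $\eta$ exists if and only if $i(\xi,\eta)>0$.

In that case there are a degeneration locus $\sigma_0$, a partition $S_{\sigma_0}=\Sigma\sqcup\Sigma'$ into unions of components with $\Sigma\neq\emptyset$, and a path $\G_\Sigma\colon\R\to\T(\Sigma)$ which is a unit speed Teichm\"uller geodesic in every factor, with the following properties.
\begin{enumerate}
\item Every optimal geodesic lies in a stratum $\T_\sigma$ with $\sigma\supset\sigma_0$ and $\sigma\cap\Sigma=\emptyset$, and its projection to $\T(\Sigma)$ is $\G_\Sigma$.
\item There is a nonempty open set $U\subset\T(\Sigma')$ such that, for every $Z'\in U$, some optimal geodesic in $\T_{\sigma_0}$ satisfies $\G(0)=(\G_\Sigma(0),Z')$.
\item The optimal geodesic is unique if and only if every component of $\Sigma'$ is a pair of pants.
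\item The locus $\sigma_0$ is empty if and only if $\xi$ and $\eta$ fill up the surface.
\end{enumerate}
\end{theorem}

By (2), neither $\sigma_0$ nor $\Sigma$ can be enlarged in (1). For a filling pair we have $\Sigma=S$ and recover Theorem \ref{thm:LST}, which is not used in the proof.

The data $\sigma_0,\Sigma,\G_\Sigma$ come from a finite-dimensional convex problem. We state the answer in two cases. Let $F_1,\dots,F_p$ and $H_1,\dots,H_r$ be the indecomposable components of two measured foliations, and join $F_j$ to $H_k$ by an edge when $i(F_j,H_k)>0$. A connected component of this graph that contains an edge is a \emph{block}. The remaining vertices are \emph{isolated}. Each block $C$ fills a connected subsurface $W_C$.

\begin{theorem}\label{thm:special}
Suppose that $i(\xi,\eta)>0$.
\begin{enumerate}
\item Let $\xi,\eta$ be Busemann points, with $i(\xi,\cdot)^2=\sum i(F_j,\cdot)^2$ and $i(\eta,\cdot)^2=\sum i(H_k,\cdot)^2$. Then $\Sigma$ is the union of the $W_C$ for which the matrix $(i(F_j,H_k))_{F_j,H_k\in C}$ has the largest operator norm, and $\sigma_0=\partial\Sigma$.
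\item Let $\xi=\sum F_j$ and $\eta=\sum H_k$ be measured foliations. Then $\Sigma$ is the union of all the $W_C$, and $\sigma_0$ is the smallest degeneration locus containing $\partial\Sigma$ and the isolated components.
\end{enumerate}
\end{theorem}

Thus $\Sigma$ depends on the weights, and not only on the underlying laminations. Part (2) also shows that noded surfaces do not suffice: if some isolated component is not a closed curve, then no optimal geodesic lies in the augmented Teichm\"uller space.

\subsection{Idea of the proofs}
For filling Busemann points, Lou, Su and Tan find the geodesic from a Perron--Frobenius eigenvector, as in Thurston's construction \cite{Thurston}. We make this method work for all pairs.

Consider the foliations $F$ with $i(F,\cdot)\le i(\xi,\cdot)$. They have the form $\sum\sqrt{u_j}\,F_j$ for finitely many fixed $F_j$, and we show that $u$ ranges over a convex set. The proof applies, at every base point, the known bounds of a horofunction by an extremal length function and a Busemann function \cite{Miyachi08,LiuShi,Azemar,LST}. Both extremal length and intersection number are concave in the coordinates $u$. For multicurves, convexity properties of this kind go back to Strebel \cite{Strebel}.

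The minimax theorem then produces a nonempty convex family of positive semidefinite quadratic forms attached to $\xi$ and $\eta$. The common kernel of these forms gives $\sigma_0$, $\Sigma$ and $\G_\Sigma$. A form whose kernel is no larger than the common one gives the open set $U$.

\subsection{An application}
Let $X_n\to\xi$ and $Y_n\to\eta$ in the Gardiner--Masur compactification, with $X_n,Y_n\in\TS$. Let $\G_n$ be the unit speed Teichm\"uller geodesic directed from $Y_n$ to $X_n$. We take $\G_n(0)$ to be the point between $Y_n$ and $X_n$ at which
\[
d(\cdot,X_n)-d(X_0,X_n)=d(\cdot,Y_n)-d(X_0,Y_n).
\]
For filling pairs, $\G_n$ converges to the optimal geodesic \cite{LST}. We extend this to all pairs that have an optimal geodesic. Write $\ell_Z(\gamma)$ for the hyperbolic length of a simple closed curve $\gamma$ on $Z$. For $Z\in\T_\sigma$ it is $0$ if $\gamma\subset\sigma$ and $\infty$ if $\gamma$ crosses $\sigma$.

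\begin{theorem}\label{thm:convergence}
Suppose that $i(\xi,\eta)>0$. Then for every simple closed curve $\gamma$, locally uniformly in $t$,
\[
\ell_{\G_n(t)}(\gamma)\longrightarrow
\begin{cases}
\ell_{\G_\Sigma(t)}(\gamma)&\text{if }\gamma\subset\Sigma,\\
0&\text{if }\gamma\subset\partial\Sigma,\\
\infty&\text{if $\gamma$ crosses }\sigma_0 .
\end{cases}
\]
The same holds if $\G_n$ is an optimal geodesic for boundary points $\xi_n,\eta_n$ with $\xi_n\to\xi$ and $\eta_n\to\eta$.
\end{theorem}

For a non-filling pair the points $\G_n(t)$ leave every compact set, whereas horofunctions converge only on compact sets. We get around this with an inequality for intersection numbers that is uniform over all of $\MF$ (Lemma \ref{lem:uniform}).

Example \ref{ex:diverge} shows that convergence can fail on $\Sigma'$, even on a subsurface filled by a block. We do not determine which paths in $\Sigma'$ arise as limits of Teichm\"uller geodesics.

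\subsection{Organization of the paper}
Section \ref{sec:pre} collects facts about foliations and extremal length. In \S\ref{sec:GM} we attach a convex set to a boundary point, and in \S\ref{sec:deg} we study extremal length on degenerate surfaces. Theorems \ref{thm:main} and \ref{thm:special} are proved in \S\ref{sec:opt}, and Theorem \ref{thm:convergence} in \S\ref{sec:conv}. The Appendix contains the uniform inequality. It depends only on Lemma \ref{lem:fill}.

\section{Preliminaries}\label{sec:pre}

The statements in this section hold for every surface whose Teichm\"uller space has positive dimension, and we shall also apply them to subsurfaces. We write $\R_+=[0,\infty)$.

\subsection{Measured foliations and subsurfaces}
Fix a complete hyperbolic metric of finite area on $S$. We identify $\MF$, which includes $0$, with the space of compactly supported measured geodesic laminations. Its topology is that of weak$^*$ convergence of measures on the space of geodesics of the universal cover; see \cite{Bonahon}. Two geodesics or laminations \emph{cross} if they meet transversally. For $F,H\in\MF$ this means that $i(F,H)>0$.

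Foliations that do not cross can be added. Every nonzero foliation is uniquely a finite sum of pairwise non-proportional indecomposable foliations, its \emph{components}. Each of them is an ergodic measure on a minimal lamination, and a minimal lamination carries only finitely many such measures up to scale. A \emph{system} is a finite family $F_1,\dots,F_p$ of pairwise non-crossing, non-proportional indecomposable foliations.

\begin{lemma}[Walsh {\cite[\S6]{Walsh14}}]\label{lem:walsh}
Let $F_1,\dots,F_p$ be a system.
\begin{enumerate}
\item For each $j$ and $\epsilon>0$ there is $\mu\in\MF$ with $i(F_j,\mu)>0$ and $i(F_k,\mu)\le\epsilon\, i(F_j,\mu)$ for all $k\ne j$.
\item If $F\in\MF$ and $i(F,\cdot)\le c\sum_j i(F_j,\cdot)$ for some constant $c$, then $F$ is a nonnegative linear combination of the $F_j$.
\end{enumerate}
\end{lemma}

A \emph{subsurface} is a union of components of the complement of a geodesic multicurve. In particular it is open. The Teichm\"uller space of a pair of pants, or of the empty subsurface, is a point.

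Let $\Lambda$ be a connected finite union of minimal laminations, other than a closed curve. There is a smallest subsurface containing $\Lambda$. It is connected, and we say that it is \emph{filled} by $\Lambda$. If $\Lambda$ is itself minimal, then any other minimal lamination meeting this subsurface crosses $\Lambda$. We also need the following standard fact.

\begin{lemma}\label{lem:fill}
Let $\nu^0,\dots,\nu^s\in\MF$. Let $\Lambda$ be the union of the supports of some of their components, each of which crosses some $\nu^l$.
\begin{enumerate}
\item There is a compact neighborhood $N$ of $\Lambda$ such that every complete geodesic meeting $N$ crosses some $\nu^l$.
\item If $\Lambda$ is connected and is not a closed curve, then every complete geodesic meeting the subsurface filled by $\Lambda$ crosses some $\nu^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic through a point of $\Lambda$ either crosses a leaf of $\Lambda$ or is a leaf. In the second case it is dense in a minimal lamination that crosses some $\nu^l$, so it crosses $\nu^l$ as well. Crossing is an open condition on the initial vector, and the unit vectors based on $\Lambda$ form a compact set. This proves (1).

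For (2), take $N$ connected and with smooth boundary. A geodesic that crosses no $\nu^l$ avoids $N$. In the universal cover, each component of the preimage of $N$ therefore lies on one side of any lift of the geodesic, and so does the convex hull of its limit set. The interiors of these hulls project to a subsurface that contains $\Lambda$ and misses the geodesic.
\end{proof}

\subsection{Quadratic differentials and extremal length}
Denote the vertical and horizontal foliations of an integrable holomorphic quadratic differential $q\neq0$ by $F_v(q)$ and $F_h(q)$. They fill up the surface. Conversely, a filling pair of foliations is realized in this way by a unique differential on a unique point of $\TS$ \cite{GM}. The Teichm\"uller geodesic $\G_q(t)$ consists of the points realizing $(e^tF_v(q),e^{-t}F_h(q))$.

For $X\in\TS$ and $F\in\MF$ there is a unique differential $q_F$ on $X$ with vertical foliation $F$ \cite{HM}, and
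\[
\Ext_X(F)=\|q_F\|=i(F,F_h(q_F))=\Ext_X(F_h(q_F)).
\]
Extremal length is continuous on $\TS\times\MF$. We shall use the formulas
\begin{align}
\sqrt{\Ext_X(F)}&=\max_{\mu\ne0}\frac{i(F,\mu)}{\sqrt{\Ext_X(\mu)}},\label{eq:dual}\\
e^{2d(X,Y)}&=\max_{\mu\neq0}\frac{\Ext_Y(\mu)}{\Ext_X(\mu)},\label{eq:kerckhoff}\\
\mathrm{d}\Ext_X(F)[\beta]&=-2\operatorname{Re}\int_X\beta\, q_F .\label{eq:gardiner}
\end{align}
The first is Minsky's inequality \cite{Minsky} together with its sharpness \cite{GM}. The second is due to Kerckhoff \cite{Kerckhoff}. The third is Gardiner's formula \cite{Gardiner} for the derivative in the direction of a Beltrami differential $\beta$.

\subsection{Extremal length on a system}
Given a system $F_1,\dots,F_p$ and $u\in\R_+^p$, write
\[
F[u]=\sum_j\sqrt{u_j}\,F_j .
\]
For $x\in\R^p$ put $x^2=(x_j^2)_j$. Let $q$ be a differential on $X$ with $F_v(q)=\sum x_jF_j$, where all $x_j>0$, and set
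\begin{equation}\label{eq:c}
c_j=i(F_j,F_h(q))/x_j>0 .
\end{equation}
Walsh \cite[Theorem 1]{Walsh19} proved the equality in
\begin{equation}\label{eq:walsh}
\sum_j\frac{i(F_j,\mu)^2}{c_j}=\lim_{t\to\infty}e^{-2t}\Ext_{\G_q(t)}(\mu)\le\Ext_X(\mu)\qquad(\mu\in\MF),
\end{equation}
and the inequality follows from \eqref{eq:kerckhoff}.

\begin{lemma}\label{lem:concave}
With this notation,
\begin{equation}\label{eq:support}
\Ext_{\G_q(t)}(F[u])\le e^{-2t}\,c\cdot u\qquad(t\in\R,\ u\in\R_+^p).
\end{equation}
For every $X\in\TS$, the function $u\mapsto\Ext_X(F[u])$ is concave on $\R_+^p$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:walsh}, we have $i(F[u],\mu)^2\le(c\cdot u)\Ext_X(\mu)$. So \eqref{eq:dual} gives \eqref{eq:support} for $t=0$. Moving the initial point to $\G_q(t)$ replaces $c$ by $e^{-2t}c$, which gives the general case.

Equality holds at $u=x^2$, and on a fixed $X$ the positive vector $x$ may be chosen freely. Thus the continuous function $\Ext_X(F[u])$ is supported from above by a linear function at each interior point of $\R_+^p$. Hence it is concave.
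\end{proof}

The next lemma is another consequence of Walsh's results.

\begin{lemma}\label{lem:dense}
The vectors $\iota(\mu)=(i(F_j,\mu))_j$, $\mu\in\MF$, are dense in $\R_+^p$.
\end{lemma}

\begin{proof}
Take $q$ and $c$ as above. Put $X_t=\G_q(t)$ and $\|h\|^2=\sum h_j^2/c_j$. If $\iota(\mu)\neq0$, then \eqref{eq:dual} and \eqref{eq:walsh} give
\[
\liminf_{t\to\infty}e^{2t}\Ext_{X_t}(F_j)\ge i(F_j,\mu)^2/\|\iota(\mu)\|^2 .
\]
By Lemma \ref{lem:walsh}(1), the right side can be made arbitrarily close to $c_j$. A concave function that is homogeneous of degree one is superadditive, so $\liminf e^{2t}\Ext_{X_t}(F[u])\ge c\cdot u$ for all $u$.

Fix $u\ne0$. By \eqref{eq:dual} there is $\mu_t$ with $\Ext_{X_t}(\mu_t)=e^{2t}$ and $i(F[u],\mu_t)^2=e^{2t}\Ext_{X_t}(F[u])$. Inequality \eqref{eq:walsh}, applied at $X_t$, gives $\|\iota(\mu_t)\|\le1$. On the other hand, $\liminf\sum_j\sqrt{u_j}\,i(F_j,\mu_t)\ge\sqrt{c\cdot u}$. The equality case of the Cauchy--Schwarz inequality forces
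\[
i(F_j,\mu_t)\to c_j\sqrt{u_j}/\sqrt{c\cdot u}.
\]
Every direction in $\R_+^p$ arises in this way, and the image of $\iota$ is a cone.
\end{proof}

\section{Gardiner--Masur compactification}\label{sec:GM}

\subsection{Intersection number}
Regard $\E_X=\sqrt{\Ext_X}$ as a function on the set of simple closed curves. Let $\Cone$ be the closure of $\{c\,\E_X: c>0,\ X\in\TS\}$ under pointwise convergence. The projectivization of $\Cone$ is the Gardiner--Masur compactification, and $\MF\subset\Cone$ \cite{GM}.

\begin{theorem}[Miyachi {\cite[Theorem 1]{Miyachi14}}]\label{thm:miyachi}
The intersection number on $\MF$ extends to a continuous symmetric function on $\Cone\times\Cone$, homogeneous in each variable, such that $i(\E_X,\mu)=\sqrt{\Ext_X(\mu)}$ and $i(\E_X,\E_Y)=e^{d(X,Y)}$.
\end{theorem}

For $\xi\in\Cone$ define $\Psi_\xi$ by \eqref{eq:horo}. By \eqref{eq:kerckhoff} and continuity, $e^{\Psi_\xi(X)}=i(\xi,\E_X)$ for $X\in\TS$. From now on a boundary point may be given by any nonzero representative in $\Cone$. Rescaling $\xi$ or $\eta$ adds a constant to its horofunction, and only translates the parameter of the optimal geodesics.

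For $\xi\in\Cone$ put
\[
D(\xi)=\{F\in\MF:\ i(F,\mu)\le i(\xi,\mu)\text{ for all }\mu\in\MF\}.
\]

\begin{lemma}\label{lem:D}
\begin{enumerate}
\item $F\in D(\xi)$ if and only if $\Ext_X(F)\le e^{2\Psi_\xi(X)}$ for all $X\in\TS$.
\item The set $D(\xi)$ is compact. If $\xi_n\to\xi$, then the sets $D(\xi_n)$ lie in a fixed compact set, and every limit of points $F_n\in D(\xi_n)$ belongs to $D(\xi)$.
\item For all $\xi,\eta\in\Cone$,
\[
i(\xi,\eta)=\max_{F\in D(\xi)}i(F,\eta)=\max_{F\in D(\xi),\,H\in D(\eta)}i(F,H).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $F\in D(\xi)$, then $i(F,\E_X)\le i(\xi,\E_X)$ for all $X$, by \eqref{eq:horo}. By Theorem \ref{thm:miyachi} these inequalities imply $i(F,\eta)\le i(\xi,\eta)$ for all $\eta\in\Cone$, and in particular that $F\in D(\xi)$. This proves (1). Part (2) follows from the bound on $\Ext_{X_0}$ and continuity.

For the first equality in (3) it remains to see that the bound is attained. If $\xi=\E_X$ and $\eta=\E_Y$, this is \eqref{eq:kerckhoff}, because $D(\E_X)=\{\Ext_X\le1\}$. The general case follows by scaling and passing to a limit with (2). The second equality follows from the first by symmetry.
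\end{proof}

\subsection{The convex set of a boundary point}

\begin{proposition}\label{prop:convex}
For every boundary point $\xi$ there is a system $F_1,\dots,F_p$ such that
\[
D(\xi)=\{F[u]:u\in P_\xi\}.
\]
The set $P_\xi\subset\R_+^p$ contains a positive vector, and it is an intersection of sets of the form $\{u\in\R_+^p: a\cdot u\le1\}$ with $a$ positive.
\end{proposition}

\begin{proof}
Let $X\in\TS$ and $A=e^{2\Psi_\xi(X)}$. There is a differential $q$ on $X$ such that $\Psi_\xi(\G_q(t))=\Psi_\xi(X)-t$ for $t\ge0$. It is obtained from a limit of the segments joining $X$ to points that tend to $\xi$; see \cite{Azemar}. By Lemma \ref{lem:D}(3) there is $V_X\in D(\xi)$ with $\Ext_X(V_X)=A$, and by Lemma \ref{lem:D}(1),
\[
\Ext_{\G_q(t)}(V_X)\le e^{-2t}\Ext_X(V_X)\qquad(t\geq0).
\]
Differentiating at $t=0$ with \eqref{eq:gardiner} gives $\operatorname{Re}\int q_{V_X}\bar q/|q|\ge\|q_{V_X}\|$. Hence $q_{V_X}$ is a positive multiple of $q$, and we may assume that $V_X=F_v(q)$.

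Write $V_X=\sum x_jF_j$ for a system $F_j$ and positive $x_j$. Let $c$ be given by \eqref{eq:c}, and put $a^X=c/A$. By \eqref{eq:horo} we have $i(\xi,\mu)^2\le Ae^{-2t}\Ext_{\G_q(t)}(\mu)$ for $t\geq0$. So \eqref{eq:walsh} and \eqref{eq:support} give
\begin{equation}\label{eq:two}
i(\xi,\mu)^2\le\sum_j\frac{i(F_j,\mu)^2}{a^X_j},\qquad \Ext_X(F[u])\le e^{2\Psi_\xi(X)}\,a^X\cdot u .
\end{equation}
By the first inequality and Lemma \ref{lem:walsh}(2), every element of $D(\xi)$ is a nonnegative combination of the components of $V_X$. This applies to $V_Y$ for every $Y$. By symmetry, all the $V_X$ have the same components up to scale, so we can use one system for all $X$.

Let $P_\xi=\{u:F[u]\in D(\xi)\}$. It contains a positive vector, since $V_X\in D(\xi)$. Let $u\in P_\xi$. By the first inequality in \eqref{eq:two} and Lemma \ref{lem:dense},
\[
\Big(\sum_j\sqrt{u_j}\,h_j\Big)^2\le\sum_j h_j^2/a^X_j\qquad(h\in\R_+^p).
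\]
Taking $h_j=a_j^X\sqrt{u_j}$ gives $a^X\cdot u\le1$. Conversely, if $a^X\cdot u\le1$ for all $X$, then $u\in P_\xi$ by the second inequality in \eqref{eq:two} and Lemma \ref{lem:D}(1).
\end{proof}

We call $F_1,\dots,F_p$ the \emph{system of} $\xi$. The polar set
\[
P_\xi^\circ=\{a\in\R_+^p:\ a\cdot u\le1\text{ for all }u\in P_\xi\}
\]
is compact and convex. Put $|u|_\xi=\max_{a\in P^\circ_\xi}a\cdot u$. By Proposition \ref{prop:convex}, $|u|_\xi>0$ for $u\in\R_+^p\setminus\{0\}$, and $P_\xi=\{u\in\R_+^p:|u|_\xi\le1\}$.

\begin{lemma}\label{lem:minimax}
Let $K\subset\R^m$ be nonempty, compact and convex. Let $f\colon\R_+^m\to\R$ be continuous, concave and homogeneous of degree one. If $f(u)\le\max_{a\in K}a\cdot u$ for all $u$, then there is a single $a\in K$ with $f(u)\le a\cdot u$ for all $u$.
\end{lemma}

\begin{proof}
Apply the minimax theorem \cite{Sion} to $a\cdot u-f(u)$ on the product of $K$ and the standard simplex.
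\end{proof}

\section{Degenerate surfaces}\label{sec:deg}

\subsection{Extremal length on the strata}
We use the definitions of \S\ref{subsec:main}. The statements about extremal length in this subsection also hold when $\dim_{\mathbb C}\TS=1$.

\begin{lemma}\label{lem:basic}
Let $Z\in\T_\sigma$.
\begin{enumerate}
\item For $F\in\MF$ we have $e^{2\Psi_F(Z)}=\Ext_Z(F)$. In particular, $i(F,H)^2\le\Ext_Z(F)\Ext_Z(H)$ whenever both factors are finite. For $\xi\in\Cone$ we have $e^{2\Psi_\xi(Z)}=\sup_{F\in D(\xi)}\Ext_Z(F)$.
\item If $i(F,\cdot)\le\sum_lc_l\,i(\nu^l,\cdot)$ on $\MF$, where $c_l>0$ and $\nu^l\in\MF$, then
\[
\sqrt{\Ext_Z(F)}\le\sum_lc_l\sqrt{\Ext_Z(\nu^l)} .
\]
\item Let $F_1,\dots,F_p$ be a system, no member of which crosses $\sigma$. Then $u\mapsto\Ext_Z(F[u])$ is continuous, concave and homogeneous of degree one. The function $x\mapsto\Ext_Z(\sum x_jF_j)^{1/2}$ on $\R_+^p$ is convex and nondecreasing in each variable. It is Lipschitz for the $\ell^1$ norm, with constant $\max_j\Ext_Z(F_j)^{1/2}$.
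\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ crosses $\sigma$, then a measure $\mu$ with support $\sigma$ has $i(F,\mu)>0$ and $\Ext_Z(\mu)=0$. So $\Psi_F(Z)=\infty$. If neither $F$ nor $\mu$ crosses $\sigma$, then by \eqref{eq:dual} and the Cauchy--Schwarz inequality,
\[
i(F,\mu)=\sum_Ri(F_R,\mu_R)\le\sqrt{\Ext_Z(F)\Ext_Z(\mu)} .
\]
Equality holds when each $\mu_R$ is the horizontal foliation of $q_{F_R}$. This proves the first formula in (1). The last one follows from Lemma \ref{lem:D}(3) by exchanging two suprema. Part (2) follows from (1). Part (3) follows from (2) and from Lemma \ref{lem:concave}, applied to each $R$.
\end{proof}

By (1) and \eqref{eq:kerckhoff}, if $\Psi_\xi$ is finite at one point of a stratum, then it is finite and $1$-Lipschitz on that stratum.

We recall some standard properties of the augmented Teichm\"uller space \cite{Abikoff,HK}. The subset $\TS$ is dense. Hyperbolic lengths are continuous with values in $[0,\infty]$. Every sequence has a subsequence that converges after applying suitable mapping classes. Finally, if $Z_n\to Z$, then any compact subset of the complement of the nodes and punctures of $Z$ embeds in $Z_n$ for large $n$, compatibly with the markings and with dilatation tending to $1$.

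\begin{lemma}\label{lem:cont}
If $Z_n\to Z$ in the augmented Teichm\"uller space, then $\Ext_{Z_n}(\mu)\to\Ext_Z(\mu)$ for every $\mu\in\MF$.
\end{lemma}

\begin{proof}
Let $Z\in\T_\sigma$. It suffices to prove
\begin{equation}\label{eq:usc}
\limsup_n\Ext_{Z_n}(\mu)\le\Ext_Z(\mu)
\end{equation}
for all $\mu$ not crossing $\sigma$. Indeed, the lower bound for $\liminf\Ext_{Z_n}(F)$, for every $F$, then follows from Lemma \ref{lem:basic}(1) and \eqref{eq:horo}.

The extremal length of a weighted multicurve $\sum h_l\gamma_l$ is the infimum of $\sum h_l^2/\operatorname{Mod}(A_l)$ over disjoint annuli $A_l$ with cores $\gamma_l$ \cite[\S\S20--21]{Strebel}. On $Z$ we may use relatively compact annuli. For the curves of $\sigma$ we add annuli of arbitrarily large modulus near the nodes, disjoint from the others. Transferring all these annuli to $Z_n$ proves \eqref{eq:usc} for weighted multicurves.

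In general write $\mu=\mu_\sigma+F$, with $\mu_\sigma$ supported on $\sigma$ and $F$ supported in $S_\sigma$. Choose weighted multicurves $\nu_m\to F$ in $S_\sigma$. Choose curves $\delta_1,\dots,\delta_s$ in $S_\sigma$ such that each component of $F$ crosses one of them. Given $\epsilon>0$, Lemma \ref{lem:uniform}(1) gives, for large $m$,
\[
i(\mu,\cdot)\le(1+\epsilon)\,i(\mu_\sigma+\nu_m,\cdot)+\epsilon\sum_l i(\delta_l,\cdot).
\]
By Lemma \ref{lem:basic}(2) and the case of multicurves,
\[
\limsup_n\sqrt{\Ext_{Z_n}(\mu)}\le(1+\epsilon)\sqrt{\Ext_Z(\nu_m)}+\epsilon\sum_l\sqrt{\Ext_Z(\delta_l)} .
\]
Now let $m\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{remark}\label{rem:cont}
If a system does not cross the nodes of $Z$, then the Lipschitz bound in Lemma \ref{lem:basic}(3) makes the convergence $\Ext_{Z_n}(F[u])\to\Ext_Z(F[u])$ locally uniform in $u$. Otherwise $\Ext_{Z_n}(F_j)\to\infty$ for some $j$. By Lemma \ref{lem:basic}(1) and Proposition \ref{prop:convex}, the horofunction of a boundary point is therefore continuous on the augmented Teichm\"uller space, with values in $[-\infty,\infty]$.
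\end{remark}

\begin{lemma}\label{lem:approx}
Let $Z\in\T_\sigma$, and let $(F_j)$ and $(H_k)$ be two systems that do not cross $\sigma$. There is a sequence $X_n\in\TS$ such that $\Ext_{X_n}(F[u])\to\Ext_Z(F[u])$ and $\Ext_{X_n}(H[w])\to\Ext_Z(H[w])$, locally uniformly in $u$ and $w$.
\end{lemma}

\begin{proof}
Consider a non-closed minimal component of $\sigma$. In the Teichm\"uller space of the subsurface that it fills, choose a ray whose vertical foliation gives positive weight to each of its ergodic measures. Together with $Z$, these rays define noded surfaces $Z_t$ whose nodes are the closed leaves of $\sigma$. By \eqref{eq:support},
\[
\Ext_{Z_t}(F[u])=\Ext_Z(F[u])+O(e^{-2t})
\]
locally uniformly in $u$, and likewise for $H[w]$. Now approximate $Z_t$ by points of $\TS$, using Remark \ref{rem:cont}.
\end{proof}

\subsection{Equality in Minsky's inequality}\label{subsec:equality}
Let $F$ and $H$ be foliations whose components together form a single block, and let $W$ be the subsurface filled by their supports. By Lemma \ref{lem:fill}(2), $F$ and $H$ fill up $W$. Denote by $Z(F,H)\in\T(W)$ the point at which they are the vertical and horizontal foliations of a quadratic differential.

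If neither $F$ nor $H$ crosses a degeneration locus $\sigma$, then $\sigma$ misses $W$ by Lemma \ref{lem:fill}(2). So $F$ and $H$ are supported in $S_\sigma$, and $W$ lies in a component of $S_\sigma$. The following argument is that of Gardiner and Masur \cite{GM}.

\begin{lemma}\label{lem:equality}
If $Z\in\T_\sigma$ and $\Ext_Z(F)+\Ext_Z(H)\le2\,i(F,H)$, then $W$ is a component of $S_\sigma$ and $Z_W=Z(F,H)$.
\end{lemma}

\begin{proof}
Let $R$ be the component of $S_\sigma$ containing $W$. By Minsky's inequality, $Z_R$ minimizes $\Ext(F)+\Ext(H)$ on $\T(R)$. So $q_F+q_H=0$ on $Z_R$, by \eqref{eq:gardiner}. Thus $F$ and $H$ are the vertical and horizontal foliations of $q_F$. In particular they fill up $R$, and $R=W$.
\end{proof}

\section{Optimal geodesics for horofunctions}\label{sec:opt}

Fix boundary points $\xi$ and $\eta$, with systems $F_1,\dots,F_p$ and $H_1,\dots,H_r$. Put $m_{jk}=i(F_j,H_k)$ and $\lambda=i(\xi,\eta)$. By Lemma \ref{lem:D}(3),
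\begin{equation}\label{eq:lambda}
\lambda=\max_{u\in P_\xi,\ w\in P_\eta}\ \sum_{j,k}m_{jk}\sqrt{u_jw_k}.
\end{equation}
In particular, $\lambda=0$ exactly when all $m_{jk}$ vanish. By Lemma \ref{lem:basic}(1),
\begin{equation}\label{eq:lower}
e^{\Psi_\xi(Z)}e^{\Psi_\eta(Z)}\ge\lambda
\end{equation}
for every $Z\in\That(S)$ at which both factors are finite.

Define blocks and isolated vertices as in the introduction. Let $C$ be a block. By Lemma \ref{lem:fill}(2), the supports of the vertices outside $C$ miss $W_C$. The supports of the vertices of another block $C'$ also miss $\partial W_C$, since otherwise one of them would cross $\partial W_C$. It follows that $W_C$ is disjoint from $W_{C'}$, and from the subsurfaces filled by non-closed isolated vertices. Hence there is a smallest degeneration locus $\sigma_1$ that contains all the $\partial W_C$ and the supports of all isolated vertices. Each $W_C$ is a component of $S_{\sigma_1}$, and no $F_j$ or $H_k$ crosses $\sigma_1$.

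\begin{lemma}\label{lem:zero}
If $\lambda=0$, then there is no optimal geodesic for $\xi$ and $\eta$.
\end{lemma}

\begin{proof}
All vertices are isolated, so $F[u]$ and $H[w]$ have extremal length zero on $\T_{\sigma_1}$. Lemma \ref{lem:approx} gives a sequence in $\TS$ along which $\Psi_\xi$ and $\Psi_\eta$ both tend to $-\infty$. Thus every horoball of $\xi$ meets every horoball of $\eta$.
\end{proof}

From now on we assume that $\lambda>0$.

\subsection{A family of quadratic forms}
For $(a,b)\in P_\xi^\circ\times P_\eta^\circ$, define a quadratic form on $\R^p\times\R^r$ by
\[
Q_{a,b}(x,y)=\lambda\,(a\cdot x^2+b\cdot y^2)-2\sum_{j,k}m_{jk}x_jy_k .
\]
Let $\A$ be the set of $(a,b)$ for which $Q_{a,b}$ is positive semidefinite. As $m_{jk}\ge0$, it is enough to test this on nonnegative $x$ and $y$.

\begin{lemma}\label{lem:A}
The set $\A$ is nonempty and convex. There is $(a^*,b^*)\in\A$ such that $\ker Q_{a^*,b^*}\subset\ker Q_{a,b}$ for all $(a,b)\in\A$. If $x,y\geq 0$ and $(x^2,y^2)$ attains the maximum in \eqref{eq:lambda}, then $(x,y)\in\ker Q_{a^*,b^*}$.
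\end{lemma}

\begin{proof}
The function $2\sum m_{jk}\sqrt{u_jw_k}$ is concave in $(u,w)$. By \eqref{eq:lambda} it is at most
\[
2\lambda\sqrt{|u|_\xi|w|_\eta}\le\lambda(|u|_\xi+|w|_\eta).
\]
Lemma \ref{lem:minimax}, with $K=\lambda(P^\circ_\xi\times P^\circ_\eta)$, shows that $\A\neq\emptyset$. It is convex because $Q_{a,b}$ is affine in $(a,b)$.

The kernel of the average of two positive semidefinite forms is the intersection of their kernels. So any $(a^*,b^*)\in\A$ whose kernel has minimal dimension has the stated property. For a maximizer, $Q_{a^*,b^*}(x,y)\le2\lambda-2\lambda=0$.
\end{proof}

Fix such a pair $(a^*,b^*)$. The form $Q_{a^*,b^*}$ is a direct sum over the blocks and the isolated vertices. On a block $C$ the numbers $a_j^*$ and $b_k^*$ are positive, as one sees from the $2\times2$ minors along the edges. Consider the adjacency matrix of $C$ with edge weights $m_{jk}/\sqrt{a_j^*b_k^*}$. It is symmetric, nonnegative and irreducible. By the Perron--Frobenius theorem, its largest eigenvalue $\lambda_C$ is simple and has a positive eigenvector. Thus there is a vector $(x^C,y^C)$, positive on $C$ and zero elsewhere, such that
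\begin{equation}\label{eq:PF}
\sum_km_{jk}y^C_k=\lambda_C\,a_j^*x_j^C,\qquad \sum_jm_{jk}x^C_j=\lambda_C\,b_k^*y_k^C .
\end{equation}
Semidefiniteness gives $\lambda_C\le\lambda$. The summand belonging to $C$ is definite if $\lambda_C<\lambda$, and its kernel is spanned by $(x^C,y^C)$ if $\lambda_C=\lambda$.

Put $F^C=\sum x_j^CF_j$ and $H^C=\sum y_k^CH_k$, and consider the Teichm\"uller geodesic
\[
\G_C(t)=Z(e^tF^C,e^{-t}H^C)\in\T(W_C).
\]
It does not depend on the scale of $(x^C,y^C)$. We apply \eqref{eq:support} to this geodesic in both directions. By \eqref{eq:PF}, for $u$ and $w$ supported on $C$,
\begin{equation}\label{eq:block}
\Ext_{\G_C(0)}(F[u])\le\lambda_C\,a^*\cdot u,\qquad \Ext_{\G_C(0)}(H[w])\le\lambda_C\,b^*\cdot w .
\end{equation}

\begin{definition}\label{def:data}
A block $C$ is \emph{rigid} if $\lambda_C=\lambda$. An isolated vertex $F_j$ or $H_k$ is \emph{null} if its coefficient $a_j^*$ or $b_k^*$ is zero. Let $\Sigma$ be the union of the $W_C$ over the rigid blocks, and let $\G_\Sigma=(\G_C)_{C\text{ rigid}}$. Let $\sigma_0\subset\sigma_1$ be the smallest degeneration locus containing $\partial\Sigma$ and the supports of the null vertices. Put $\Sigma'=S_{\sigma_0}\setminus\Sigma$.
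\end{definition}

These objects are determined by $\ker Q_{a^*,b^*}$, so they do not depend on the choice of $(a^*,b^*)$. Since $\lambda>0$, a maximizer in \eqref{eq:lambda} is nonzero on some block. That block is rigid by Lemma \ref{lem:A}, and so $\Sigma\ne\emptyset$.

The next lemma will be applied to extremal length functions and to their limits.

\begin{lemma}\label{lem:key}
Let $t\in\R$. Let $f\colon\R_+^p\to\R_+$ and $g\colon\R_+^r\to\R_+$ be continuous, concave and homogeneous of degree one. Suppose that
\[
f\le\lambda e^{-2t}\text{ on }P_\xi,\qquad g\le\lambda e^{2t}\text{ on }P_\eta,\qquad i(F[u],H[w])^2\le f(u)g(w)\text{ for all }u,w.
\]
Then $f$ and $g$ vanish on the basis vectors belonging to null vertices, and for every rigid block $C$,
\[
e^{2t}f\big((x^C)^2\big)+e^{-2t}g\big((y^C)^2\big)\le2\,i(F^C,H^C).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:minimax} there are $a\in P_\xi^\circ$ and $b\in P_\eta^\circ$ such that $e^{2t}f(u)\le\lambda\,a\cdot u$ and $e^{-2t}g(w)\le\lambda\,b\cdot w$ for all $u,w$. Then
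\begin{equation}\label{eq:chain}
2\,i(F[u],H[w])\le e^{2t}f(u)+e^{-2t}g(w)\le\lambda(a\cdot u+b\cdot w).
\end{equation}
So $(a,b)\in\A$, and $Q_{a,b}$ vanishes on $\ker Q_{a^*,b^*}$. This kernel contains the basis vectors of the null vertices. Hence the corresponding entries of $a$ and $b$ are zero, which proves the first assertion. It also contains $(x^C,y^C)$ for each rigid $C$. Hence the two ends of \eqref{eq:chain} agree at $u=(x^C)^2$, $w=(y^C)^2$.
\end{proof}

\subsection{Points of tangency}
For $t\in\R$ let
\[
\M_t=\{Z\in\That(S):\ e^{2\Psi_\xi(Z)}\le\lambda e^{-2t},\ \ e^{2\Psi_\eta(Z)}\le\lambda e^{2t}\}.
\]
By \eqref{eq:lower}, both inequalities are equalities on $\M_t$.

\begin{lemma}\label{lem:open}
There is a nonempty open set $U\subset\T(\Sigma')$ such that $\{\G_\Sigma(0)\}\times U\subset\M_0$.
\end{lemma}

\begin{proof}
Choose $Z^1\in\T_{\sigma_1}$ whose component on $W_C$ is $\G_C(0)$ for every block $C$.

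Each vertex is supported in $\sigma_0$, in $\Sigma$ or in $\Sigma'$. Those in $\Sigma$ are the vertices of the rigid blocks. A vertex in $\Sigma'$ either belongs to a non-rigid block, or is isolated and not null. In both cases its coefficient $a_j^*$ or $b_k^*$ is positive. Isolated vertices contribute nothing to extremal length on $Z^1$. So by \eqref{eq:block} there is $\lambda'<\lambda$ such that
\[
\Ext_{Z^1}(F[u])\le\lambda'a^*\cdot u,\qquad\Ext_{Z^1}(H[w])\le\lambda'b^*\cdot w
\]
for all $u,w$ supported on the vertices in $\Sigma'$.

On each component $R$ of $\Sigma'$, the point $Z^1$ induces a point of $\That(R)$. Fix $\lambda''\in(\lambda',\lambda)$. Applying Lemma \ref{lem:approx} to each $R$ other than a pair of pants, and using the positivity of the coefficients, we find a point of $\T(\Sigma')$ at which the same inequalities hold with $\lambda''$ in place of $\lambda'$. By \eqref{eq:kerckhoff} they hold with $\lambda$ on a ball $U$ around this point.

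Let $Z\in\{\G_\Sigma(0)\}\times U$. Adding \eqref{eq:block} for the rigid blocks, we get $\Ext_Z(F[u])\le\lambda\,a^*\cdot u$ and $\Ext_Z(H[w])\le\lambda\,b^*\cdot w$ for all $u$ and $w$. Since $a^*\in P_\xi^\circ$ and $b^*\in P_\eta^\circ$, Lemma \ref{lem:basic}(1) shows that $Z\in\M_0$.
\end{proof}

\begin{lemma}\label{lem:char}
A $1$-Lipschitz path $\G\colon\R\to\T_\sigma$ is an optimal geodesic, parametrized as in Definition \ref{def:optimal}, if and only if $\G(t)\in\M_t$ for all $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:open}, $\M_0\neq\emptyset$. Together with Lemma \ref{lem:approx} and \eqref{eq:lower}, this gives
\[
\inf_{\TS}(\Psi_\xi+\Psi_\eta)=\log\lambda .
\]
We claim that the horoballs $\{\Psi_\xi<s\}$ and $\{\Psi_\eta<s'\}$ are disjoint exactly when $s+s'\le\log\lambda$. This condition is clearly sufficient. If it fails, choose $X\in\TS$ with $\Psi_\xi(X)+\Psi_\eta(X)<s+s'$. If $X$ is not in both horoballs, say $\Psi_\xi(X)\ge s$, follow the ray along which $\Psi_\xi$ decreases at unit rate for a time slightly greater than $\Psi_\xi(X)-s$. The resulting point is in both. This proves the claim.

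By \eqref{eq:lower}, an optimal geodesic therefore has $s=s'=\frac12\log\lambda$, that is, $\G(t)\in\M_t$. Conversely, if $\G(t)\in\M_t$ for all $t$, then \eqref{eq:optimal} holds with these values. Since $\G$ and $\Psi_\xi$ are both $1$-Lipschitz, $\G$ is isometric.
\end{proof}

\subsection{Existence of optimal geodesics}

\begin{proposition}\label{prop:exist}
For every $Z\in\M_0\cap\T_\sigma$ there is an optimal geodesic in $\T_\sigma$ with $\G(0)=Z$.
\end{proposition}

\begin{proof}
As $\Psi_\xi(Z)<\infty$, no $F_j$ crosses $\sigma$. By Lemmas \ref{lem:basic}(3) and \ref{lem:minimax} there is $a\in P_\xi^\circ$ with $\Ext_Z(F[u])\le\lambda\,a\cdot u$ for all $u$.

Let $R$ be a component of $S_\sigma$ that contains some $F_j$. In this paragraph $j$ runs over the indices with $F_j\subset R$. For these, $\Ext_Z(F_j)>0$, so $a_j>0$. We construct a ray from $Z_R$ with prescribed moduli, as in \cite[Theorem 5]{Walsh19}. Let $x$ maximize $\Ext_{Z_R}(\sum x_jF_j)$ on the set $\{x\ge0:\sum a_jx_j^2=1\}$, and let $E\le\lambda$ be the maximum. Let $q$ be the differential on $Z_R$ with vertical foliation $\sum x_jF_j$, and put $h_j=i(F_j,F_h(q))$. The $h_j$ are positive, because $F_v(q)$ and $F_h(q)$ fill up $R$. For any competitor $x'$, Minsky's inequality gives $x'\cdot h\le E=x\cdot h$. By the equality case of the Cauchy--Schwarz inequality, $h_j=Ea_jx_j$. So all $x_j$ are positive, and \eqref{eq:support} gives
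\[
\Ext_{\G_q(t)}(F[u])\le\lambda e^{-2t}a\cdot u
\]
for $u$ supported on these indices.

For $t\ge0$ define $\G(t)$ by following this ray in each such factor and keeping the other factors fixed. Summing over $R$ gives $e^{2\Psi_\xi(\G(t))}\le\lambda e^{-2t}$. The path is $1$-Lipschitz, so $e^{2\Psi_\eta(\G(t))}\le\lambda e^{2t}$. Thus $\G(t)\in\M_t$. Define $\G(t)$ for $t\le0$ in the same way from $\eta$, and apply Lemma \ref{lem:char}.
\end{proof}

\subsection{Uniqueness on the subsurface}

\begin{proposition}\label{prop:unique}
Let $Z\in\M_t\cap\T_\sigma$. Then $\sigma\supset\sigma_0$, each component of $\Sigma$ is a component of $S_\sigma$, and the projection of $Z$ to $\T(\Sigma)$ is $\G_\Sigma(t)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}, the functions $f(u)=\Ext_Z(F[u])$ and $g(w)=\Ext_Z(H[w])$ satisfy the hypotheses of Lemma \ref{lem:key}. So the null vertices have extremal length zero on $Z$, which means that they are supported in $\sigma$. For a rigid block $C$ we get
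\[
\Ext_Z(e^tF^C)+\Ext_Z(e^{-t}H^C)\le2\,i(F^C,H^C).
\]
By Lemma \ref{lem:equality}, $W_C$ is a component of $S_\sigma$ and $Z_{W_C}=\G_C(t)$. In particular $\partial\Sigma\subset\sigma$, and hence $\sigma_0\subset\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $i(\xi,\eta)=0$ is Lemma \ref{lem:zero}. Such a pair does not fill, since $i(\xi,F_1)=i(\eta,F_1)=0$ by Lemma \ref{lem:D}(3).

Let $i(\xi,\eta)>0$ and take the data of Definition \ref{def:data}. Lemma \ref{lem:open} and Proposition \ref{prop:exist} give (2), and in particular existence. Lemma \ref{lem:char} and Proposition \ref{prop:unique} give (1).

If $\Sigma'$ consists of pairs of pants, then (1) forces $\sigma=\sigma_0$ and determines the geodesic. Otherwise $U$ is infinite. This proves (3).

If $\sigma_0\ne\emptyset$, a nonzero measure $\mu$ on $\sigma_0$ crosses no $F_j$ or $H_k$. So $i(\xi,\mu)=i(\eta,\mu)=0$ by Lemma \ref{lem:D}(3). If $\sigma_0=\emptyset$, then $S=W_C$ for some block $C$. Small multiples of $F^C$ and $H^C$ lie in $D(\xi)$ and $D(\eta)$, and they fill up $S$. This proves (4).
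\end{proof}

\begin{remark}\label{rem:interior}
Suppose that a geodesic $\G_q$ in $\TS$ satisfies \eqref{eq:optimal}, with $\|q\|=1$. The proof of Proposition \ref{prop:convex} shows that $e^sF_v(q)\in D(\xi)$ and $e^{s'}F_h(q)\in D(\eta)$. So $e^{s+s'}\le i(\xi,\eta)$, and the horoballs are disjoint by \eqref{eq:lower}.

On a disconnected surface, \eqref{eq:optimal} alone need not relate $\xi$ to $\eta$. For instance, $\xi$ and $\eta$ could be curves in different components, the first being pinched in positive time and the second in negative time. This is the reason for the tangency condition in Definition \ref{def:optimal}.
\end{remark}

\subsection{Busemann points and measured foliations}

\begin{proof}[Proof of Theorem \ref{thm:special}]
In both cases Lemma \ref{lem:walsh}(2) shows that $(F_j)$ and $(H_k)$ are the systems of $\xi$ and $\eta$. Write $\mathbf1$ for a vector of ones.

(1) By Lemma \ref{lem:dense}, $P_\xi=\{u\geq0:\sum u_j\le1\}$. So $P_\xi^\circ=[0,1]^p$, and similarly $P_\eta^\circ=[0,1]^r$. Since $Q_{\mathbf1,\mathbf1}\ge Q_{a,b}$ for all $(a,b)\in\A$, we may take $(a^*,b^*)=(\mathbf1,\mathbf1)$. Then no vertex is null, and $\lambda_C$ is the operator norm of the intersection matrix of $C$. As rigid blocks exist, $\lambda=\max_C\lambda_C$.

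(2) Here $\lambda=\sum m_{jk}$, so $(\mathbf1,\mathbf1)$ attains the maximum in \eqref{eq:lambda}. By Lemma \ref{lem:A} it lies in $\ker Q_{a^*,b^*}$. Hence every block is rigid and every isolated vertex is null.
\end{proof}

\section{Convergence of geodesics}\label{sec:conv}

We keep the notation of \S\ref{sec:opt}, with $\lambda>0$. First we prove a stable form of Lemma \ref{lem:equality}.

\begin{lemma}\label{lem:stable}
Let $F,H,W$ be as in \S\ref{subsec:equality}, and let $Z_n\in\That(S)$ satisfy
\[
\limsup_n\big(\Ext_{Z_n}(F)+\Ext_{Z_n}(H)\big)\le2\,i(F,H).
\]
Then $\ell_{Z_n}(\gamma)\to\ell_{Z(F,H)}(\gamma)$ for simple closed curves $\gamma\subset W$, and $\ell_{Z_n}(\gamma)\to0$ for $\gamma\subset\partial W$.
\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with these limits. For large $n$, the subsurface $W$ lies in a component of $Z_n$. Put arbitrary conformal structures on the subsurfaces filled by the non-closed components of the degeneration locus of $Z_n$. This changes none of the quantities in the statement. So we may assume that $Z_n$ lies in the augmented Teichm\"uller space.

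After passing to a subsequence, there are mapping classes $\phi_n$ such that $\phi_nZ_n$ converges to a point $Z$ of that space. Let $\Gamma$ be a finite set of simple closed curves in $W$ that fills $W$, and let $\delta\in\Gamma$. By Lemmas \ref{lem:uniform}(2) and \ref{lem:basic}(2), $\Ext_{Z_n}(\delta)$ is bounded. Hence the curves $\phi_n(\delta)$ have bounded hyperbolic length on $\phi_nZ_n$ \cite{Maskit}. By the collar lemma, for large $n$ they do not cross the curves pinched in $Z$. Those that are not among the pinched curves avoid their collars, and so have bounded length on $Z$. Therefore $\phi_n(\delta)$ takes only finitely many values.

Pass to a subsequence on which each $\phi_n(\delta)$ is constant. Replacing $\phi_n$ by $\phi_{n_0}^{-1}\phi_n$ for a fixed $n_0$, and changing $Z$ accordingly, we may assume that $\phi_n$ fixes each curve of $\Gamma$. Such mapping classes preserve $W$, and they act through a finite group on $\MF(W)$ and on the set of boundary curves. Repeating the last step, we may assume that $\phi_n$ acts trivially on both.

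Lemma \ref{lem:cont} now gives $\Ext_Z(F)+\Ext_Z(H)\le2\,i(F,H)$. By Lemma \ref{lem:equality}, $\partial W$ is pinched in $Z$ and $Z_W=Z(F,H)$. Finally, $\ell_{Z_n}(\gamma)=\ell_{\phi_nZ_n}(\gamma)\to\ell_Z(\gamma)$ for $\gamma\subset W\cup\partial W$.
\end{proof}

Next we transfer bounds from approximating points to $\xi$ and $\eta$. Fix $\nu\in\MF$, possibly zero. For $u\in\R_+^p$, let $u'$ be obtained from $u$ by setting $u_j=0$ whenever $F_j$ is isolated and does not cross $\nu$. Define $w'$ for $w\in\R^r_+$ in the same way.

\begin{lemma}\label{lem:transfer}
Let $\xi_n\to\xi$ and $\eta_n\to\eta$ in $\Cone$. Let $Z_n\in\That(S)$ satisfy
\begin{equation}\label{eq:Zn}
e^{2\Psi_{\xi_n}(Z_n)}\to\lambda e^{-2t},\qquad e^{2\Psi_{\eta_n}(Z_n)}\to\lambda e^{2t},
\end{equation}
and suppose that $\Ext_{Z_n}(\nu)$ is bounded. Then along a subsequence the limits
\[
f(u)=\lim_n\Ext_{Z_n}(F[u']),\qquad g(w)=\lim_n\Ext_{Z_n}(H[w'])
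\]
exist and satisfy the hypotheses of Lemma \ref{lem:key}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:D}(2), we may assume that $D(\xi_n)\to D_1\subset D(\xi)$ and $D(\eta_n)\to D_2\subset D(\eta)$ in the Hausdorff topology. By Lemma \ref{lem:D}(3), for every $\mu\in\MF$,
\[
\max_{F\in D_1}i(F,\mu)=i(\xi,\mu)=\max_{F\in D(\xi)}i(F,\mu).
\]
Identify $\sum x_jF_j$ with $x\in\R_+^p$. By Lemma \ref{lem:dense}, each linear function with nonnegative coefficients has the same maximum on $D_1$ as on $D(\xi)$. The separation theorem then gives
\begin{equation}\label{eq:hull}
D(\xi)\subset\operatorname{conv}(D_1)-\R_+^p .
\end{equation}
The same holds for $\eta$. In particular, each $H_k$ occurs with positive weight in some $\nu^k\in D_2$. Choose $\nu_n^k\in D(\eta_n)$ converging to $\nu^k$, for $1\le k\le r$.

Let $\nu^0=F[u]\in D_1$, and choose $\nu_n^0\in D(\xi_n)$ converging to it. Every component of $F[u']$ crosses $\nu$ or one of $\nu^1,\dots,\nu^r$. Given $\epsilon>0$, Lemma \ref{lem:uniform}(1) shows that for large $n$,
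\[
i(F[u'],\cdot)\le(1+\epsilon)\,i(\nu_n^0,\cdot)+\epsilon\sum_{k=1}^ri(\nu_n^k,\cdot)+\epsilon\,i(\nu,\cdot).
\]
By Lemma \ref{lem:basic},
\[
\sqrt{\Ext_{Z_n}(F[u'])}\le(1+\epsilon)e^{\Psi_{\xi_n}(Z_n)}+\epsilon\, r\,e^{\Psi_{\eta_n}(Z_n)}+\epsilon\sqrt{\Ext_{Z_n}(\nu)} .
\]
As $\epsilon$ is arbitrary, $\limsup_n\sqrt{\Ext_{Z_n}(F[u'])}\le\sqrt\lambda\,e^{-t}$ whenever $F[u]\in D_1$. By Lemma \ref{lem:basic}(2), the left side is convex and nondecreasing in the variables $x_j=\sqrt{u_j}$. So by \eqref{eq:hull} the bound holds for all $u\in P_\xi$. The same argument gives the bound $\sqrt\lambda\,e^{t}$ for $H[w']$ with $w\in P_\eta$.

By the Lipschitz bound in Lemma \ref{lem:basic}(3), the limits $f$ and $g$ exist locally uniformly along a subsequence. They are continuous, concave and homogeneous of degree one. Only isolated vertices were dropped, so Minsky's inequality gives
\[
i(F[u],H[w])^2=i(F[u'],H[w'])^2\le f(u)g(w).\qedhere
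\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
Normalize all horofunctions to vanish at $X_0$. In the case of interior points, put $\xi_n=e^{-d(X_0,X_n)}\E_{X_n}$ and $\eta_n=e^{-d(X_0,Y_n)}\E_{Y_n}$. In either case $\xi_n\to\xi$ and $\eta_n\to\eta$ in $\Cone$, so $\lambda_n=i(\xi_n,\eta_n)\to\lambda$. For $t$ in a bounded set and $n$ large,
\[
e^{2\Psi_{\xi_n}(\G_n(t))}=\lambda_ne^{-2t},\qquad e^{2\Psi_{\eta_n}(\G_n(t))}=\lambda_ne^{2t}.
\]
For boundary points this is Lemma \ref{lem:char}. For interior points it holds on the segment between $Y_n$ and $X_n$, whose ends are at distances $d(X_0,Y_n)+\frac12\log\lambda_n$ and $d(X_0,X_n)+\frac12\log\lambda_n$ from $\G_n(0)$. These distances tend to infinity.

Let $t_n\to t$ and $Z_n=\G_n(t_n)$, so that \eqref{eq:Zn} holds. It is enough to show that every subsequence of $Z_n$ has a further subsequence along which $\ell_{Z_n}(\gamma)$ has the stated limit.

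Apply Lemma \ref{lem:transfer} with $\nu=0$, and then Lemma \ref{lem:key}. Along a subsequence, for every rigid block $C$,
\[
\lim_n\big(\Ext_{Z_n}(e^tF^C)+\Ext_{Z_n}(e^{-t}H^C)\big)\le2\,i(F^C,H^C).
\]
Lemma \ref{lem:stable} gives the first two limits.

A curve $\gamma$ that crosses $\sigma_0$ crosses $\partial\Sigma$ or a null vertex. In the first case $\ell_{Z_n}(\gamma)\to\infty$ by the collar lemma. In the second case, say $\gamma$ crosses the null vertex $F_j$, and suppose that $\ell_{Z_n}(\gamma)$ is bounded along a subsequence. Then so is $\Ext_{Z_n}(\gamma)$ \cite{Maskit}. Lemma \ref{lem:transfer} with $\nu=\gamma$ and Lemma \ref{lem:key} give $\Ext_{Z_n}(F_j)\to0$ along a further subsequence. Since $i(F_j,\gamma)>0$, this contradicts Minsky's inequality.
\end{proof}

The following example shows that $\Sigma$ cannot be replaced by the union of all the $W_C$ in Theorem \ref{thm:convergence}.

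\begin{example}\label{ex:diverge}
Let $S$ be closed of genus two, and fix a small $c>0$. Let $\alpha_1,\beta_1,\alpha_3,\beta_2,\alpha_2$ be a chain of simple closed curves, in which consecutive curves meet once and the others are disjoint. Consider the Busemann points given by
\[
i(\xi,\cdot)^2=i(\alpha_1,\cdot)^2+c\,i(\alpha_2,\cdot)^2,\qquad i(\eta,\cdot)^2=i(\beta_1,\cdot)^2+c\,i(\beta_2,\cdot)^2 .
\]
By Theorem \ref{thm:special}, $\Sigma$ is the one-holed torus filled by $\alpha_1$ and $\beta_1$, and $\Sigma'$ is the one filled by $\alpha_2$ and $\beta_2$.

For $n\ge2$ put $s_n=(1-c^2)/n$. Take a rectangular torus of width $1+s_n$ and height $1$, and a second one of width $1/n$ and height $c/n$. Cut a horizontal slit of length $s_n$ in each, and glue the slits crosswise. This gives a differential $q_n$ on a surface $Z_n$. With a suitable marking, its vertical cylinders have cores $\alpha_1,\alpha_2,\alpha_3$ and moduli $1$, $c$, $s_n/(1+c/n)$. Its horizontal cylinders have cores $\beta_1,\beta_2$ and moduli $1/(1+s_n)$, $c$. By \eqref{eq:walsh}, if $T_n\to\infty$ fast enough, then $X_n=\G_{q_n}(T_n)$ and $Y_n=\G_{q_n}(-T_n)$ satisfy
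\[
e^{-T_n}\E_{X_n}\to\xi,\qquad e^{-T_n}\E_{Y_n}\to\eta .
\]

For $0<\rho<s_n$, take the circle of radius $\rho$ about the left end of the slit in the first torus. Take also the closed vertical line of the second torus that meets the slit at distance $\rho$ from its left end. After the gluing, they form one curve of length $c/n+2\pi\rho$, homotopic to $\alpha_2$. These curves are equidistant and foliate an annulus, so
\[
\frac1{\Ext_{Z_n}(\alpha_2)}\ge\int_0^{s_n}\frac{d\rho}{c/n+2\pi\rho}=\frac1{2\pi}\log\Big(1+\frac{2\pi(1-c^2)}{c}\Big).
\]
The right side tends to infinity as $c\to0$. By \cite{Maskit} and the collar lemma, we can fix $c$ so that $\ell_{Z_n}(\alpha_2)\le1$ and $\ell_{Z_n}(\beta_2)\ge2$ for all $n$.

Let $\phi$ be a mapping class that exchanges $\alpha_k$ and $\beta_k$ for $k=1,2$. It exchanges $\xi$ and $\eta$, so $\phi Y_n\to\xi$ and $\phi X_n\to\eta$. The midpoint of this new pair is $\phi Z_n$, and $\ell_{\phi Z_n}(\alpha_2)\ge2$. For both pairs of sequences, the parameter of the midpoint tends to the same number $t_0=\frac12(\Psi_\xi(X_0)-\Psi_\eta(X_0))$. If we alternate between the two pairs, then $\ell_{\G_n(t_0)}(\alpha_2)$ has no limit.
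\end{example}

\appendix

\section{A lemma on intersection number}

Continuity of the intersection number bounds $i(F,\mu)-i(F_n,\mu)$ by a small multiple of the total length of $\mu$. Under a crossing hypothesis, the next lemma replaces that length by intersection numbers.

\begin{lemma}\label{lem:uniform}
\begin{enumerate}
\item Let $\nu_n^l\to\nu^l$ in $\MF$ for $0\le l\le s$. Let $F$ be a sum of distinct components of $\nu^0$, each of which crosses some $\nu^l$. Then for every $\epsilon>0$ there is $n_0$ such that
\[
i(F,\mu)\le i(\nu_n^0,\mu)+\epsilon\sum_{l=0}^si(\nu_n^l,\mu)\qquad(n\ge n_0,\ \mu\in\MF).
\]
\item Let $F,H,W$ be as in \S\ref{subsec:equality}. For every simple closed curve $\delta\subset W$ there is a constant $K$ such that $i(\delta,\cdot)\le K\,(i(F,\cdot)+i(H,\cdot))$ on $\MF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weighted simple closed geodesics are dense in $\MF$, so it suffices to test both inequalities on a simple closed geodesic $\gamma$. For a compact set $N\subset S$, let $\operatorname{len}_N(\gamma)$ be the length of $\gamma\cap N$ in the fixed hyperbolic metric.

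Given $L>0$ and a unit tangent vector $v$ of $S$, let $I_v$ be the closed geodesic segment of length $L$ in the universal cover that is centered at, and tangent to, a lift of $v$. For $\nu\in\MF$, let $\theta_L(\nu,v)$ be the $\nu$-measure of the set of leaves that cross the interior of $I_v$. Crossing is an open condition, so $\theta_L$ is lower semicontinuous in $(\nu,v)$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_\gamma\theta_L(\nu,\dot\gamma)=L\,i(\nu,\gamma),
\end{equation}
where the integral is taken with respect to arclength.

\smallskip
\emph{Step 1.} Let $N$ be a compact set such that every complete geodesic meeting $N$ crosses some $\nu^l$. We claim that there is $K$ such that, for large $n$ and all $\gamma$,
\begin{equation}\label{eq:step1}
\operatorname{len}_N(\gamma)\le K\sum_li(\nu_n^l,\gamma).
\end{equation}
The open sets $\{v:\sum_l\theta_L(\nu^l,v)>0\}$ increase with $L$, and they cover the compact set of unit vectors based in $N$. So one of them covers it. For this $L$, lower semicontinuity and compactness give $\kappa>0$ such that $\sum_l\theta_L(\nu^l_n,v)\ge\kappa$ for large $n$ and all $v$ based in $N$. Then \eqref{eq:fubini} gives \eqref{eq:step1} with $K=L/\kappa$.

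To prove (2), let $N\subset W$ be a compact collar of $\delta$. By Lemma \ref{lem:fill}(2), Step 1 applies to the constant sequences $F$ and $H$. Since $i(\delta,\gamma)$ is at most a constant times $\operatorname{len}_N(\gamma)$, we obtain (2).

\smallskip
\emph{Step 2.} For (1), Lemma \ref{lem:fill}(1) provides a compact neighborhood $N$ of the support of $F$ to which Step 1 applies. Let $M$ be the largest weight of a closed leaf of $F$, or $0$ if there is none. Let $e(v)$ be the number of endpoints of $I_v$ lying over $N$, and let $\tau(v)$ be the length of the part of $I_v$ lying over $N$. Fix $L$ and $\epsilon'>0$. We claim that for large $n$ and all $v$,
\begin{equation}\label{eq:step2}
\theta_L(F,v)\le\theta_L(\nu_n^0,v)+M\,e(v)+\epsilon'\tau(v).
\end{equation}

Suppose that vectors $v_n$ violate this for infinitely many $n$. Then $I_{v_n}$ meets the lifted support of $F$. So $\tau(v_n)$ is bounded below by a positive constant, and we may assume that $v_n\to v$. The number $\limsup\theta_L(F,v_n)$ is at most the $F$-measure of the set of leaves that meet $I_v$. Such a leaf either crosses the interior of $I_v$ or contains an endpoint of $I_v$.

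Through each endpoint there is at most one leaf of $F$, and its mass is at most $M$. If there is such a leaf, then the endpoint lies over the interior of $N$, and the corresponding endpoint of $I_{v_n}$ is counted in $e(v_n)$ for large $n$. Since $F\le\nu^0$ as measures, we get
\[
\limsup_n\theta_L(F,v_n)\le\theta_L(\nu^0,v)+M\liminf_n e(v_n)\le\liminf_n\big(\theta_L(\nu_n^0,v_n)+M\,e(v_n)\big).
\]
This contradicts the choice of $v_n$ and the lower bound on $\tau(v_n)$. So \eqref{eq:step2} holds.

\smallskip
\emph{Step 3.} The integrals of $e$ and $\tau$ along $\gamma$ are $2\operatorname{len}_N(\gamma)$ and $L\operatorname{len}_N(\gamma)$. Integrating \eqref{eq:step2} and using \eqref{eq:fubini}, we obtain, for large $n$ and all $\gamma$,
\[
i(F,\gamma)\le i(\nu_n^0,\gamma)+\Big(\frac{2M}{L}+\epsilon'\Big)\operatorname{len}_N(\gamma).
\]
With $K$ fixed by Step 1, choose $L$ and $\epsilon'$ in Step 2 so that $K(2M/L+\epsilon')\le\epsilon$. Then \eqref{eq:step1} gives (1).
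\end{proof}

\begin{thebibliography}{99}

\bibitem{Abikoff} W. Abikoff, \emph{Degenerating families of Riemann surfaces}, Ann. of Math. 105 (1977), 29--44.

\bibitem{Azemar} A. Azemar, \emph{A qualitative description of the horoboundary of the Teichm\"uller metric}, Algebr. Geom. Topol. 24 (2024), 3919--3984.

\bibitem{AFB} A. Azemar and M. Fortier Bourque, \emph{Busemann points are nowhere dense}, arXiv:2501.17262.

\bibitem{Bonahon} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem{Gardiner} F. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. 152 (1984), 57--76.

\bibitem{GM} F. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem{HK} J. Hubbard and S. Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. 98 (2014), 261--313.

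\bibitem{HM} J. Hubbard and H. Masur, \emph{Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem{Kerckhoff} S. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology 19 (1980), 23--41.

\bibitem{LiuShi} L. Liu and Y. Shi, \emph{On the properties of various compactifications of Teichm\"uller space}, Monatsh. Math. 198 (2022).

\bibitem{LS} L. Liu and W. Su, \emph{The horofunction compactification of the Teichm\"uller metric}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., 2014; arXiv:1012.0409.

\bibitem{LST} X. Lou, W. Su and D. Tan, \emph{Optimal geodesics for boundary points of the Gardiner--Masur compactification}, arXiv:2210.05198.

\bibitem{Maskit} B. Maskit, \emph{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 381--386.

\bibitem{MW} H. Masur and M. Wolf, \emph{Teichm\"uller space is not Gromov hyperbolic}, Ann. Acad. Sci. Fenn. Ser. A I Math. 20 (1995), 259--267.

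\bibitem{Minsky} Y. Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds}, Topology 32 (1993), 625--647.

\bibitem{Miyachi08} H. Miyachi, \emph{Teichm\"uller rays and the Gardiner--Masur boundary of Teichm\"uller space}, Geom. Dedicata 137 (2008), 113--141.

\bibitem{Miyachi14} H. Miyachi, \emph{Unification of extremal length geometry on Teichm\"uller space via intersection number}, Math. Z. 278 (2014), 1065--1095; arXiv:1210.3431.

\bibitem{SS} N. Sagman and D. \v{S}ari\'c, \emph{Holomorphic realizations of pairs of foliations on Riemann surfaces}, arXiv:2609.12217.

\bibitem{Sion} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Strebel} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem{Thurston} W. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988), 417--431.

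\bibitem{Walsh14} C. Walsh, \emph{The horoboundary and isometry group of Thurston's Lipschitz metric}, Handbook of Teichm\"uller theory, Vol. IV, Eur. Math. Soc., 2014; arXiv:1006.2158.

\bibitem{Walsh19} C. Walsh, \emph{The asymptotic geometry of the Teichm\"uller metric}, Geom. Dedicata 200 (2019), 115--152; arXiv:1210.5565.

\end{thebibliography}

\end{document}
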